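\documentclass[11pt]{article}
\usepackage{geometry, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SP}{\mathbb{P}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Mm}{\mathfrak{M}}

\title{Polynomial overrings of $\Int(\Z)$ and Fermat's little theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chabert and Peruginelli
that the rings between $\Int(\Z)$ and $\Q[X]$ correspond bijectively to the
families of closed sets $F_p\subseteq\Z_p$, one for each prime $p$. Fermat's
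little theorem takes the place of the theory of Pr\"ufer domains.
\end{abstract}

\noindent{\small \textbf{MSC Classification codes}: 13F20, 13B30}

\section*{Introduction}

A \emph{polynomial overring} of the ring of integer-valued polynomials
$$\Int(\Z)=\{f\in\Q[X]\mid f(\Z)\subseteq\Z\}$$
is a ring $R$ with $\Int(\Z)\subseteq R\subseteq\Q[X]$. Chabert and Peruginelli
\cite[Theorem 6.2]{CP} proved that each such ring is defined by requiring
integral values on a closed subset of $\Z_p$ for every prime $p$, and that these
subsets are unique and may be prescribed at will. Their proof starts from the
fact that $\Int(\Z)$ is a Pr\"ufer domain with known valuation overrings. The
purpose of this note is to obtain the whole classification from a more elementary
fact: the congruence $g^p\equiv g \pmod p$ passes from $\Int(\Z)$ to every
polynomial overring, by an induction on denominators. No result about
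integer-valued polynomials or Pr\"ufer domains is assumed.

\section{The sets $Z_p(R)$ and the original proof}

\noindent{\bf Notation}. Let $\SP$ be the set of prime numbers. For $p\in\SP$,
a subset $E$ of the ring $\Z_p$ of $p$-adic integers, and a polynomial overring
$R$, put
\begin{align*}
\Int_\Q(E,\Z_p)&=\{f\in\Q[X]\mid f(\alpha)\in\Z_p\text{ for all }\alpha\in E\},\\
Z_p(R)&=\{\alpha\in\Z_p\mid f(\alpha)\in\Z_p\text{ for all }f\in R\}.
\end{align*}
In particular, $\Int_\Q(\emptyset,\Z_p)=\Q[X]$. Polynomials are continuous and
$\Z_p$ is the closure of $\Z$ in $\Q_p$. Hence $Z_p(R)$ is closed, and
$\Int_\Q(E,\Z_p)$ is a polynomial overring. The set $Z_p(R)$ is the same as
in \cite{CP} (Remark~\ref{survive}).

\medskip

The classification consists of two assertions: $R$ can be recovered from the
sets $Z_p(R)$, and every family of closed sets occurs. In \cite{CP}, the first
is deduced from the determination of the spectrum of $\Int(\Z)$ and of its
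localizations \cite[Props.\ V.2.7 and VI.1.9]{CaCh}, combined with the structure
theorem for overrings of a Pr\"ufer domain \cite[Theorem 26.1]{Gilm}. The second
uses in addition the equality of polynomial and topological closures
\cite[Thm IV.1.15]{CaCh} and a criterion of Gilmer and Heinzer on intersections
of valuation rings \cite[Prop.\ 1.4]{GH}. Later papers describe Dedekind and
Krull subrings of $\Q[X]$ in similar terms \cite{Per,ChP}, but we know of no
other proof of the classification itself.

The proof below uses none of these five results. From commutative algebra it
needs only localization at a prime ideal, and the fact that an element which is
not nilpotent lies outside some prime ideal. References are given only for
credit and comparison.

In Section~\ref{fixed} we fix $p$ and attach a $p$-adic integer to each prime
ideal of $R$ containing $p$. The two assertions are proved in
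Section~\ref{separation} (Propositions~\ref{rings} and~\ref{sets}), and the
classification follows in Section~\ref{classification} (Theorem~\ref{main}).

\section{Polynomial overrings modulo a prime number}\label{fixed}

Throughout this section, $R$ is a polynomial overring and $p$ is a prime number.

\begin{Lem}\label{fermat}
For every $g\in R$, we have $g^p\equiv g\pmod{pR}$.
\end{Lem}

\begin{proof}
We use induction on a positive integer $d$ such that $dg\in\Int(\Z)$. Put
$g_1=g-d^{\,p-1}g^p\in R$. Fermat's little theorem, applied to the values of
$dg$ on $\Z$, gives
\begin{equation}\label{key}
d\,g_1=dg-(dg)^p\in p\,\Int(\Z).
\end{equation}
If $p\nmid d$, then $d^{\,p-1}\equiv1\pmod p$, so
$g-g^p\equiv g_1\equiv d^{\,p-1}g_1\equiv0\pmod{pR}$ by (\ref{key}).
If $p\mid d$, then $(d/p)\,g_1\in\Int(\Z)$ by (\ref{key}), so
$g_1^p\equiv g_1\pmod{pR}$ by induction. In this case $g_1\equiv g\pmod{pR}$,
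and the result follows.
\end{proof}

Among torsion-free rings, these congruences for all $p$ characterize the
\emph{binomial rings}. This is shown by Elliott \cite[Theorems 4.1 and 4.2]{Ell},
who also notes their equivalence with the condition that each $R/pR$ be reduced
with residue fields $\Z/p\Z$ (see the summary in the introduction of \cite{Xan}).
The part of this that we need is reproved as we go. The use of $(x^p-x)/p$ to
detect $p$-adic valuations is also familiar from Kochen's operator \cite{PR}.
For $R=\Int(\Z)$, the next statement is classical \cite[Prop.\ V.2.7]{CaCh}.

\begin{Lem}\label{point}
If $\PP$ is a prime ideal of $R$ containing $p$, then there is
$\alpha\in Z_p(R)$ such that
$$\PP=\{g\in R\mid g(\alpha)\in p\Z_p\}.$$
\end{Lem}

\begin{proof}
Let $V=R_\PP$. The identity $x^p=x$ passes from $R/pR$ to its localization
$V/pV$. In this local ring a non-unit $x$ must be zero, since
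$x(1-x^{p-1})=0$. Thus $V/pV$ is a field of characteristic $p$ in which
$x^p=x$, that is, $V/pV=\Z/p\Z$. In particular, $\PP=R\cap pV$.

From $V=\Z+pV$ we get $V=\Z+p^nV$ for all $n\geq1$, so $\Z\to V/p^nV$ is onto.
Its kernel contains $p^n$ but not $p^{n-1}$, because $p$ is a non-unit of the
domain $V$. Hence $V/p^nV=\Z/p^n\Z$ canonically, and we obtain a ring
homomorphism
$$\theta:V\longrightarrow\varprojlim V/p^nV=\Z_p
\qquad\text{with}\qquad\theta^{-1}(p\Z_p)=pV.$$
Put $\alpha=\theta(X)$. Then $\theta(g)=g(\alpha)$ for $g\in\Z[X]$, and hence,
by clearing denominators, for all $g\in R$. This gives both
$\alpha\in Z_p(R)$ and the description of $\PP$.
\end{proof}

\section{Separation of polynomials and of points}\label{separation}

\subsection{Polynomials outside a ring}

We first show that a polynomial which is not in $R$ is detected by a single
$p$-adic point.

\begin{Prop}\label{rings}
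Every polynomial overring $R$ satisfies
$$R=\bigcap_{p\in\SP}\Int_\Q(Z_p(R),\Z_p).$$
\end{Prop}

\begin{proof}
The inclusion $\subseteq$ holds by definition. Let $f\in\Q[X]\setminus R$, and
let $d$ be the least positive integer such that $h=df$ lies in $R$. Then $d>1$;
let $p$ be a prime factor of $d$. By minimality, $h\notin pR$.
Lemma~\ref{fermat} gives $h^{p^n}\equiv h\pmod{pR}$ for all $n$, so $h$ is not
nilpotent modulo $pR$. Therefore some prime ideal of $R$ contains $p$ but not
$h$. By Lemma~\ref{point}, there is $\alpha\in Z_p(R)$ for which $h(\alpha)$ is
a unit of $\Z_p$. Thus $f(\alpha)=h(\alpha)/d\notin\Z_p$.
\end{proof}

\subsection{Points outside a closed set}

In the other direction, one binomial coefficient suffices. The following lemma
is a special case of Lucas's congruence, with a direct proof.

\begin{Lem}\label{ball}
Let $q=p^n$, where $p\in\SP$ and $n\geq1$, let $a\in\Z$, and let
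$$b(X)=\binom{X-a-1}{q-1}\in\Int(\Z).$$
For $x\in\Z_p$, the value $b(x)$ is a unit of $\Z_p$ if and only if
$x\in a+q\Z_p$.
\end{Lem}

\begin{proof}
We may take $a=0$. If $x\in q\Z_p$, then $b(x)=\prod_{j=1}^{q-1}(x/j-1)$ is a
product of units, since each $x/j$ lies in $p\Z_p$. Conversely, if $b(x)$ is a
unit, then $x\,b(x)=q\binom{x}{q}\in q\Z_p$ shows that $x\in q\Z_p$.
\end{proof}

For a single prime, the next result is the known description of the polynomial
closure, a notion due to Gilmer \cite{Gil89} and McQuillan \cite{McQ}; see
\cite[Thm IV.1.15]{CaCh}. For all primes together, compare
\cite[Prop.\ 4.3]{CP}.

\begin{Prop}\label{sets}
Let $E_p\subseteq\Z_p$ for each $p\in\SP$, and let
$R=\bigcap_{p\in\SP}\Int_\Q(E_p,\Z_p)$. Then, for each $p$, the set $Z_p(R)$ is
the closure of $E_p$ in $\Z_p$.
\end{Prop}

\begin{proof}
The set $Z_p(R)$ is closed and contains $E_p$. A point $\alpha\in\Z_p$ outside
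the closure of $E_p$ lies in a ball $a+p^n\Z_p$ disjoint from $E_p$, with
$a\in\Z$ and $n\geq1$. Take $b$ as in Lemma~\ref{ball}. The polynomial $b/p$
maps $E_p$ into $\Z_p$, and it maps $\Z_\ell$ into $\Z_\ell$ for every prime
$\ell\neq p$. Hence $b/p\in R$. Since $b(\alpha)/p\notin\Z_p$, we have
$\alpha\notin Z_p(R)$.
\end{proof}

\section{The classification and subsets of $\hZ$}\label{classification}

\noindent{\bf Notation}. Let $\mathcal R$ be the set of polynomial overrings of
$\Int(\Z)$. Let $\mathcal F$ be the set of families $(F_p)_{p\in\SP}$ of closed,
possibly empty, subsets $F_p\subseteq\Z_p$, ordered by inclusion at each prime.
For a subset $\underline E$ of $\hZ=\prod_p\Z_p$, put
$$\Int_\Q(\underline E,\hZ)=\{f\in\Q[X]\mid (f(\alpha_p))_p\in\hZ
\text{ for all }(\alpha_p)_p\in\underline E\}.$$

\begin{Thm}[Chabert--Peruginelli]\label{main}
The maps
$$\varphi:R\longmapsto(Z_p(R))_{p\in\SP}\qquad\text{and}\qquad
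\psi:(F_p)_{p\in\SP}\longmapsto\bigcap_{p\in\SP}\Int_\Q(F_p,\Z_p)$$
are mutually inverse, order-reversing bijections between $\mathcal R$ and
$\mathcal F$. If no $F_p$ is empty, then
$\psi((F_p)_p)=\Int_\Q(\prod_pF_p,\hZ)$.
\end{Thm}

\begin{proof}
Both maps reverse inclusions by definition. Proposition~\ref{rings} says that
$\psi\circ\varphi$ is the identity, and Proposition~\ref{sets} shows that
$\varphi\circ\psi$ is the identity. The last assertion holds because a product
of non-empty sets projects onto each factor.
\end{proof}

The following two remarks match this statement with \cite[Theorem 6.2]{CP}.

\begin{Rem}\label{empty}
In \cite{CP} the family $(F_p)_p$ is written as the product
$\prod_pF_p\subseteq\hZ$. This loses nothing when all the factors are non-empty.
By Proposition~\ref{rings}, $Z_p(R)$ is empty exactly when $1/p\in R$. So the
non-empty products of closed sets correspond to the polynomial overrings in
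which no prime number is invertible.

When a factor is empty, the product has to be read as the family of its factors,
as in \cite[(6.1)]{CP} and in Theorem~\ref{main}; the literal reading fails.
For example, $\Int(\Z)[1/2]$ is not of the form $\Int_\Q(\underline E,\hZ)$.
It contains $1/2$, which would force $\underline E=\emptyset$, and it differs
from $\Q[X]$, since its elements take values in $\Z[1/2]$ at $0$.
\end{Rem}

\begin{Rem}\label{survive}
In \cite{CP} the set $Z_p(R)$ is introduced by the condition
$\Mm_{p,\alpha}R\neq R$, where
$$\Mm_{p,\alpha}=\{h\in\Int(\Z)\mid h(\alpha)\in p\Z_p\}.$$
The agreement of the two definitions \cite[Prop.\ 3.1 and (5.2)]{CP} also
follows from our lemmas. If $\alpha\in Z_p(R)$, then evaluation at $\alpha$
sends $\Mm_{p,\alpha}R$ into $p\Z_p$, so this ideal is proper. Conversely,
suppose that it lies in a prime ideal $\PP$ of $R$. Then $p\in\PP$, and
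Lemma~\ref{point} attaches to $\PP$ a point $\beta\in Z_p(R)$. If
$\beta\neq\alpha$, then Lemma~\ref{ball}, applied to a ball containing $\beta$
but not $\alpha$, gives $b\in\Mm_{p,\alpha}\setminus\PP$, a contradiction.
Hence $\alpha\in Z_p(R)$.
\end{Rem}

The local classification \cite[Theorem 3.11]{CP}, which precedes the global one
in the original treatment, is now a special case.

\begin{Cor}
For $p\in\SP$, the maps $R\mapsto Z_p(R)$ and $F\mapsto\Int_\Q(F,\Z_p)$ are
mutually inverse, order-reversing bijections between the rings $R$ with
$\Int(\Z_{(p)})\subseteq R\subseteq\Q[X]$ and the closed subsets $F$ of $\Z_p$.
\end{Cor}

\begin{proof}
Since $\Z_{(p)}=\Q\cap\Z_p$ is dense in $\Z_p$, the ring $\Int(\Z_{(p)})$ of
rational polynomials mapping $\Z_{(p)}$ into itself equals
$\Int_\Q(\Z_p,\Z_p)$. Its family is therefore $\Z_p$ at $p$ and empty at the
other primes. By Theorem~\ref{main}, the rings containing it correspond to the
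families which are empty away from $p$.
\end{proof}

\begin{Rem}
The same proof shows that the rings between
$$\Int(\Z^m)=\{f\in\Q[X_1,\dots,X_m]\mid f(\Z^m)\subseteq\Z\}$$
and $\Q[X_1,\dots,X_m]$ correspond to the families of closed sets
$F_p\subseteq\Z_p^m$. Only two formulas change. In Lemma~\ref{point}, take
$\alpha=(\theta(X_1),\dots,\theta(X_m))$. In Proposition~\ref{sets}, for the
ball $(a_1,\dots,a_m)+q\Z_p^m$, take
$b=\prod_{i=1}^m\binom{X_i-a_i-1}{q-1}$. For $m\geq2$ the ring $\Int(\Z^m)$ is
not a Pr\"ufer domain, since its localization $\Q[X_1,\dots,X_m]$ is not one.
Thus the classification persists where the Pr\"ufer property fails.
\end{Rem}

\end{document}
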